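# COUPLING A RICCATI TO PAINLEVÉ I AND II: THE COMPLETE LIST OF INTEGRABLE CASES

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all the cases in which a Riccati equation, coupled additively to P$_{\rm I}$ or multiplicatively to P$_{\rm II}$, has the Painlevé property. For P$_{\rm I}$ the five cases of Chazy are the only ones. For P$_{\rm II}$ there is no nontrivial case with coupling constant $n\ge5$, apart from one linear coupling at $n=6$. This proves two conjectures of Lafortune, Grammaticos and Ramani. We also solve in closed form, for every $n$, the constraints of their coupling of a Riccati to the linearisable equation G5.

## 1. Introduction

Two equations without movable branch points can acquire them when the solution of the first enters the coefficients of the second. Gambier [1] analysed this effect for two Riccati equations. At third order it was met by Chazy [2], whose class XI contains, after a rescaling, the system

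$$w''=6w^2+z,\qquad y'=-y^2+\tfrac14(k^2-1)w+\gamma(z),\tag{1.1}$$

with an integer $k\ge2$. For $k=2,3,4,5,7$ the Painlevé ($\mathbb P$) property amounts to a single equation for $\gamma$, and $k=6$ is impossible. For $k\ge8$ the free constant of the Laurent series of $w$ enters the compatibility condition, and $\gamma$ is overdetermined.

Lafortune, Grammaticos and Ramani [3] tested the first few values beyond 7 by computer algebra and conjectured that Chazy's list is complete. Cosgrove [4] later drew attention to open problems concerning the coefficient functions of this class. The reduced equation, in which $z$ and $\gamma$ are omitted, is admissible whenever $6\nmid k$; its geometry is described by Guillot [5].

Two further couplings were introduced in [3]. The first is

$$w''=2w^3+zw+\mu,\qquad y'=\alpha(z)y^2+nwy+\gamma(z),\tag{1.2}$$

where the integer $n$ may be taken positive, by $y\to1/y$. The constraints were obtained for $n\le6$, and it was surmised that nothing nontrivial exists for $n\ge7$. The second is

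$$w'=w^2+\beta(z)w+\gamma(z),\qquad y''=-3yy'-y^3+nw(y'+y^2),\tag{1.3}$$

whose constraints were left unsolved for $n\ge5$.

We know of no earlier solution of these three problems for all $k$ and $n$. We shall prove the following.

**I.** *For $k\ge8$ no function $\gamma$ gives (1.1) the $\mathbb P$ property.*

**II.** *For $n\ge5$ the system (1.2) has the $\mathbb P$ property if and only if $\alpha=\gamma=0$, or $n=6$ and one of the following holds: $\alpha=0$, $\gamma$ is constant and $\mu=-7/6$; or $\gamma=0$, $\alpha$ is constant and $\mu=7/6$.*

**III.** *For $n\ge1$ the admissible pairs $(\beta,\gamma)$ in (1.3) are given by formula (5.1), in terms of two polynomials of degree at most $n-2$.*

Here the $\mathbb P$ property means that, for every solution $w$, all the solutions $y$ are meromorphic in a disc where the coefficient functions are holomorphic.

The full compatibility condition is never computed. We show that the coefficient functions are elementary unless the condition has a self-similar solution. Self-similar solutions lead to Diophantine equations, which we solve, and the elementary candidates are then eliminated.

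Several ideas are borrowed. Section 2b adapts Bott's vanishing argument [6], whose consequence that invariant varieties of a projective foliation meet its singular set is known (see [7]). Section 2d uses Boutroux's variables [8] and averaging in the manner of Whitham [9]. The Diophantine equation of section 3a is treated by Runge's method [10]. We use two classical facts [11]: the solutions of P$_{\rm I}$ and P$_{\rm II}$ are meromorphic, and those of P$_{\rm I}$ have infinitely many poles.

## 2. Singularity analysis at an arbitrary resonance

### *2a The compatibility conditions*

We embed the two Painlevé equations in

$$w''=6w^2+f,\qquad w''=2w^3+fw+\mu\epsilon,\qquad\text{with } f'=\epsilon,\ \epsilon'=0 .$$

With $t=z-z_0$, $f=f(z_0)$ and $h$ free, the expansions at a pole are

$$w=\frac1{t^2}-\frac f{10}t^2-\frac\epsilon6t^3+ht^4+\cdots,\qquad w=\frac1t-\frac f6t-\frac{(1+\mu)\epsilon}4t^2+ht^3+\cdots .$$

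Put $N=(k^2-1)/4$ and $m=n/2$. The Riccati equations are linearised by $y=\psi'/\psi$ and $y=\psi_1/\psi_2$:

$$\psi''=(Nw+\gamma)\psi,\qquad \Psi'=\begin{pmatrix}mw&\gamma\\-\alpha&-mw\end{pmatrix}\Psi .\tag{2.1}$$

The $\mathbb P$ property holds exactly when every pole of $w$ is *apparent*, that is, has monodromy $\pm1$.

For P$_{\rm I}$ write $Nw+\gamma=Nt^{-2}+\sum_{i\ge2}U_it^{i-2}$. The Frobenius recursion gives the obstruction

$$O_k=\sum_{i_1+\dots+i_r=k}\frac{(-1)^{r-1}U_{i_1}\cdots U_{i_r}}{\prod_{l<r}s_l(k-s_l)},\qquad s_l=i_1+\dots+i_l .\tag{2.2}$$

For P$_{\rm II}$, at a pole of residue $+1$, we substitute $y=\sum_{j\ge1}y_jt^j$. The obstruction $O_+$ is the coefficient of $t^{n-1}$ in $\gamma+\alpha y^2+n(w-1/t)y$. It contains the term $\gamma^{(n-1)}/(n-1)!$, and each of its monomials has one more factor $\gamma$ than $\alpha$. The obstruction $O_-$ at the other poles follows from the symmetry

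$$(w,\mu,\alpha,\gamma,y)\to(-w,-\mu,-\gamma,-\alpha,1/y).\tag{2.3}$$

When $a=\alpha\gamma\not\equiv0$ we put $b=-\gamma'/\gamma$. Then

$$O_+=\gamma\,\Theta[b,a;\mu],\qquad O_-=-\alpha\,\Theta[-b-a'/a,a;-\mu],$$

for a differential polynomial $\Theta$, and $\psi=\psi_1/\sqrt\gamma$ satisfies

$$\psi''=(Y^2+Y'-a)\psi,\qquad Y=\tfrac12(nw+b).\tag{2.4}$$

The obstructions must vanish for all $z_0$ and $h$. They are homogeneous if a derivative has weight 1 and

- for P$_{\rm I}$, $(\gamma,f,\epsilon,h)$ have weights $(2,4,5,6)$;
- for P$_{\rm II}$, $(\alpha,\gamma,f,\epsilon,h)$ have weights $(1,1,2,3,4)$.

We shall often use the first variation of the monodromy. If a pole of $\Psi'=A\Psi$ stays apparent to first order under $A\to A+\delta A$, then

$$\operatorname{Res}\,\Psi^{-1}\delta A\,\Psi=0 .\tag{2.5}$$

For $\psi''=U\psi$ this gives $\operatorname{Res}\psi^2\delta U=0$ for every solution $\psi$.

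### *2b When the coefficients must be polynomial*

Let $x'=D(x)$ be a homogeneous polynomial system whose coordinates $x_i$ have positive weights $d_i$. Two of the coordinates are $f$ and $\epsilon$, of weights $q\ge2$ and $q+1$. Let $E=\sum d_ix_i\partial_i$. A point $x\neq0$ at which $D=cE$ is called *stationary* if $c=0$ and a *balance* if $c\ne0$. The solution through a balance is self-similar: $x_i\propto(z-z_1)^{-d_i}$.

Given a solution with $f=z$ and $\epsilon=1$, let $X$ be the Zariski closure of its rescaled copies $\rho^{d_i}x_i(z)$. This is an irreducible cone, invariant under $D$. Put $W=X\cap\{f=\epsilon=0\}$.

**Proposition 1.** *Suppose that $W$ contains no balance. Suppose also that there are a polynomial $I$ of weight 2 and a homogeneous polynomial one-form $\eta$, with $\eta(D)=0$ on $X$, such that $I$ and $\eta(E)$ are nonzero at every stationary point of $W$. Then each $x_i(z)$ is a polynomial of degree at most $d_i/q$.*

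*Proof.* We begin with a general fact. Let $Z$ be an irreducible invariant cone of dimension $d+1\ge2$ on which $D\not\equiv0$. Let $\eta_i$ be finitely many homogeneous polynomial one-forms with $\eta_i(D)=0$ on $Z$. We claim that the functions $g_i=\eta_i(E)$ have a common zero on $Z\setminus\{0\}$.

If not, multiply each $\eta_i$ by a power of $g_i$ so that all have the same weight $l$, and set

$$\zeta=\frac{\sum\bar g_i\eta_i}{\sum|g_i|^2},\qquad \zeta_0=\frac1l\,\partial\log\sum|g_i|^2 .$$

Both forms are scale invariant and equal 1 on $E$. Hence $\zeta-\zeta_0$, $d\zeta$ and $d\zeta_0$ descend to the quotient by the scaling. The substitution $x_i=\xi_i^{d_i}$ replaces this quotient by a projective variety of dimension $d$. On it, Stokes' theorem for analytic varieties [12] gives $\int(d\zeta)^d=\int(d\zeta_0)^d$.

The right side is nonzero, since $d\zeta_0$ is a multiple of the pull-back of the Fubini–Study form by the finite map $[g_i]$. On the smooth part of $Z$, however, $(d\zeta)^d=(\bar\partial\zeta)^d$ for reasons of type. This form is annihilated by $D$, because $D$ is holomorphic and $\zeta(D)=0$. It has top degree on the quotient and $D$ is generically independent of $E$, so it vanishes. This contradiction proves the claim.

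Apply the claim to the components of $W$, with $\eta$ and the forms $(Dx_i)dx_j-(Dx_j)dx_i$. By hypothesis there is no common zero. A component of dimension at least 2 would therefore be stationary throughout, which is impossible because it meets $I=0$ away from the origin. Thus $W\setminus\{0\}$ consists of finitely many orbits of stationary points. It follows that $(I,f,\epsilon):X\to\mathbb C^3$ is finite, and $\dim X$ is 2 or 3.

We now show that $W=\{0\}$. Suppose the contrary.

If $\dim X=2$, take a holomorphic arc $x(s)$ in $X$ with $x(0)\in W\setminus\{0\}$ and $\epsilon(x(s))\not\equiv0$. For small $s\ne0$ we have $D=c_1E+c_2\,dx/ds$. From $D\epsilon=0$ we get $c_2=O(s)c_1$. Then $0=\eta(D)=c_1(\eta(E)+O(s))$ forces $D=0$, contrary to $Df=\epsilon\neq0$.

If $\dim X=3$, use $I,f,\epsilon$ as coordinates. Then $D=(DI)\partial_I+\epsilon\partial_f$, so

$$(DI)\,\eta(\partial_I)=-\epsilon\,\eta(\partial_f).$$

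Let $S$ be a component of $\{\epsilon=0\}$ in the normalisation of $X$. It is finite over the $(I,f)$ plane. At a generic point of $S$, the functions $I$, $f$ and a root of $\epsilon$ are local coordinates, so $\partial_I$ and $\partial_f$ are regular there.

If $\eta(\partial_I)$ vanished on $S$, we would have $\eta(E)=q\,\eta(f\partial_f)$ on the curve $S\cap\{I=1\}$. As $f\to0$ this curve tends to a point of $W\setminus\{0\}$. The Puiseux expansions of the $x_i$ give $f\partial_fx_i\to0$, so $\eta(E)$ would vanish at that point, which is excluded.

Hence $DI/\epsilon$ has no pole on the normalisation. Its weight is $2-q\le0$, so it is constant. Then $I$ is affine in $z$, and the image of $X$ in $\mathbb C^3$ has dimension 2, a contradiction.

Therefore $W=\{0\}$. By compactness, $|x_i|\le c\,(|f|^{1/q}+|\epsilon|^{1/(q+1)})^{d_i}$ on $X$. The solution cannot blow up, so it is entire, and Liouville's theorem ends the proof. ∎

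### *2c The collision of two singularities*

A self-similar solution of the compatibility conditions has $f=\epsilon=0$ and

$$\gamma=\frac{C}{4z^2}\quad({\rm P_I}),\qquad \alpha=a_0z^{B-1},\ \ \gamma=z^{-B-1}\quad({\rm P_{II}}),$$

with $C\neq0$, $a_0\ne0$. For $h=0$ the scalar equation (2.1) or (2.4) is hypergeometric. Its exponent differences $\theta,\kappa,\sigma$ at $z=0$, $t=0$ and $\infty$ are given by

$$\begin{aligned}&\theta^2=C+1,&&\kappa=k,&&\sigma^2=\theta^2+k^2-1&&({\rm P_I}),\\ &\theta^2=B^2-4a_0,&&\kappa_\pm=n\mp1,&&\sigma_\pm^2=\theta^2+n^2\pm2nB&&({\rm P_{II}}).\end{aligned}$$

**Proposition 2.** *If the poles are apparent for all $z_0$ and $h$, then $\theta$ and $\sigma$ are integers, $\sigma\equiv\theta+\kappa-1\pmod 2$, and $|\sigma|\le|\theta|+\kappa-1$.*

*Proof.* Suppose $\theta\notin\mathbb Z$. For $h=0$ and either sign of $\theta$ there is a solution

$$z^{(1+\theta)/2}t^{(1-\kappa)/2}P(z/z_0),$$

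where $P$ is a polynomial of some degree $l$ and $P(0)\ne0$. Its exponent at infinity corresponds to $\sigma=\theta+j$, with $j=2l+1-\kappa$. Reversing $\theta$ reverses $\sigma$ and $j$, so $|j|\le\kappa-1$.

For P$_{\rm I}$ clearly $j\ne0$. For P$_{\rm II}$, the equality $j_++j_-=0$ would give $j_+^2=n^2$, contrary to $|j_+|\le n-2$. We choose the sign of $\theta$ so that $j$, respectively $j_++j_-$, is negative.

Now fix $h\ne0$, so that $w$ is elliptic. Let $\psi(z,z_0)=z^{(1+\theta)/2}(1+O(z))$ be the Frobenius solution, which is periodic in $z_0$. We study it as a pole approaches the origin, $z_0\to0$.

The monodromy on a small fixed circle has distinct eigenvalues. Hence $\psi$ is proportional to a solution $z^{(1+\theta)/2}t^{(1-\kappa)/2}R(z,z_0)$ which is holomorphic in $z_0$ on the circle and nonzero at $z_0=0$. By Cauchy's formula $R$ is holomorphic near $(0,0)$. The indicial equation at $z_0=0$ shows that $R(z,0)$ has order $l$, since the other exponent would make $\theta$ an integer.

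The lowest homogeneous part of $R$ solves the problem with $h=0$. It is therefore a multiple of $z_0^lP(z/z_0)$, and $R(0,z_0)$ has order exactly $l$. After normalising, $\psi^2$ equals $z_0^{-j}$ times a function holomorphic at $z_0=0$.

Fix $t_*$ which is not a pole, and put

$$G(z)=z^{-1-\theta}\psi(z,z-t_*)^2 .$$

This function is meromorphic in $\mathbb C$, and $G(0)=1$. It is holomorphic except at the translates by $t_*$ of the poles of $w$, where its order is at least $-j$ (or $-j_\pm$).

For large $z$ at a fixed distance from these points, the differential equation can be integrated from near the origin to $z$ along a path of length $O(|z|)$ on which its coefficient is bounded. Thus $|G(z)|\le e^{c|z|}$ there.

For P$_{\rm I}$ consider $G(z)$. For P$_{\rm II}$ consider $G(z)G(z+\omega)$, where $\omega$ is the half-period exchanging the two kinds of poles. In both cases we obtain a nonzero entire function of exponential type that vanishes on a lattice. This contradicts Jensen's formula.

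So $\theta$ is an integer, and comparing the monodromies at $0$ and $\infty$ gives the congruence. Finally, for $h=0$ the solution with exponent $(1-|\sigma|)/2$ at infinity is $z^{(1-|\theta|)/2}t^{(1-\kappa)/2}$ times a polynomial. This gives the inequality. ∎

### *2d Slow drift along the elliptic solutions*

For $\epsilon=0$ write $u$ for $w$. We consider $\psi''=U\psi$ with $U=Nu$ for P$_{\rm I}$, and $U=m^2u^2+mu'-a$, $a$ constant, for P$_{\rm II}$.

Near an equilibrium $u_0$ we have $u=u_0+\sqrt s\,(e^{\Omega t}+e^{-\Omega t})+O(s)$, where $s$ is a local coordinate for the energy. Let $e^{\pm\lambda\omega_1}$ be the Floquet multipliers for the period $\omega_1=2\pi i/\Omega$. In terms of the Fourier coefficients of $U$, perturbation theory gives

$$\lambda^2=\langle U\rangle+\frac{2U_1U_{-1}}{\Omega^2-4\lambda^2}+O(s^2).$$

The coefficient of $s^r$ in $\lambda$ can be singular only when $J=2\lambda(0)/\Omega(0)$ is an integer with $|J|\le r$. We need three equilibria. A dot denotes $d/ds$, and the last two columns are taken at $s=0$.

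| | $f,\ u_0$ | $\langle u\rangle$ | $\Omega$ | $\lambda^2$ | $\dot\lambda/\lambda$ |
|---|---|---|---|---|---|
| (a) P$_{\rm I}$ | $-\frac23,\ \frac13$ | $\frac13-3s$ | $2-\frac{15}2s$ | $N/3$ | $-\dfrac{9(3\lambda^2-2)}{4(\lambda^2-1)}$ |
| (b) P$_{\rm II}$ | $-2,\ 1$ | $1-3s$ | $2-6s$ | $m^2-a$ | $-\dfrac{m^2(2\lambda^2+m^2-3)}{\lambda^2(\lambda^2-1)}$ |
| (c) P$_{\rm II}$ | $1,\ 0$ | $0$ | $1+3s$ | $-a$ | $\dfrac{4m^2}{4\lambda^2-1}$ |

The logarithmic derivatives of $\lambda/\Omega$ in the three cases are

$$-\frac{3(4\lambda^2-1)}{4(\lambda^2-1)},\qquad \frac{(\lambda^2-m^2)(3\lambda^2+m^2-3)}{\lambda^2(\lambda^2-1)},\qquad \frac{4m^2}{4\lambda^2-1}-3 .\tag{2.6}$$

**Proposition 3.** *Take $\gamma=0$ with $k$ odd, or $\mu=0$ and $\alpha=\gamma=\sqrt{a_1f}$ with $a_1\ne0$ and $n$ even. Suppose that the obstructions are $O(\epsilon^2)$ for all $f\ne0$ and $h$. Then, at $s=0$:*

*(i) if $J\notin\mathbb Z$, then $\dot\lambda=0$;*

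*(ii) if $J\in\mathbb Z$, $|J|\ge3$ and (2.6) is nonzero, then $2\dot\lambda/\dot\Omega\in\mathbb Z$.*

*Proof.* Take $t+\delta t^2/2$ as the new variable. Put $w=(1+\delta t)^2u$ and $\epsilon=4\delta f$ for P$_{\rm I}$, or $w=(1+\delta t)u$ and $\epsilon=2\delta f$ for P$_{\rm II}$. In the first case also multiply $\psi$ by $(1+\delta t)^{1/2}$.

To first order the linear problem becomes $\Psi'=(A_0+uA_1)\Psi$ with constant matrices. The autonomous equation $u''=V'(u)$ acquires a term $-5\delta u'$ or $-3\delta u'$. Thus every solution of

$$v''=V''(u)v-u'\tag{2.7}$$

is meromorphic, and by (2.5) $v\,\Psi^{-1}A_1\Psi$ has no residues.

The unperturbed poles have monodromy $+1$, so the translations by two basic periods $\omega_1,\omega_2$ commute. In both (i) and (ii), $p_1=\lambda\omega_1$ is holomorphic at $s=0$, and $e^{p_1}\ne e^{-p_1}$ for small $s\ne0$. In case (ii) this follows from

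$$2\cosh p_1=\pm\bigl(2+\dot p_1(0)^2s^2+O(s^3)\bigr),$$

where $\dot p_1(0)\ne0$ is given by the table, because the first two orders are regular for $|J|\ge3$.

Choose a Floquet basis with multipliers $e^{\pm p_i}$. The entries $\phi=(\Psi^{-1}A_1\Psi)_{11}$ and $\chi=(\Psi^{-1}(A_0+uA_1)\Psi)_{11}$ are elliptic. With $H=u'^2/2-V(u)$ we have

$$\phi u'=\chi',\qquad \int_{t_0}^{t_0+\omega_i}\phi\,\partial_Hu\,dt=\partial_Hp_i-\chi(t_0)\,\partial_H\omega_i .$$

The difference $v(t+\omega_i)-v(t)$ solves the homogeneous part of (2.7). Taking its Wronskian with $u'$ shows that it equals $-S_i\partial_Hu$ plus a multiple of $u'$, where $S_i=\int_{\omega_i}u'^2dt$.

The two differences commute, so $S_1\partial_H\omega_2=S_2\partial_H\omega_1$. The integral of $\phi v$ around a period parallelogram vanishes, so $S_1\partial_Hp_2=S_2\partial_Hp_1$. Since $S_1\not\equiv0$,

$$\dot\omega_1\dot p_2=\dot\omega_2\dot p_1 .\tag{2.8}$$

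The elliptic curve at $s=0$ has $r=1$ or $2$ nodes. With a suitable orientation, $\omega_2=\frac r{2\pi i}\omega_1\log s$ plus a holomorphic function. One turn around $s=0$ therefore changes $p_2$ into $p_2+rp_1+2\pi i\nu$, with $\nu\in\mathbb Z$. Integrating (2.8) along that turn gives

$$2\pi i\nu=r\,\bigl(\omega_1\dot p_1/\dot\omega_1-p_1\bigr)\big|_{s=0},\qquad\text{that is,}\qquad \nu=-r\dot\lambda/\dot\Omega .$$

This proves (ii).

For (i), add an arbitrary constant to $U$. The poles stay apparent, because $U$ is even about each of them and the exponent differences are odd. The integer $\nu$ is then defined by the continuation of $p_2$ for every $J\in\mathbb C\setminus\mathbb Z$, whether or not (2.8) holds. It is locally constant and odd in $J$. Since $\mathbb C\setminus\mathbb Z$ is connected, $\nu=0$. ∎

## 3. Coupling P$_{\rm I}$ with a Riccati

### *3a The self-similar solutions*

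Let $k\ge8$, $K=k^2-1$, and suppose that $\gamma=C/4z^2$, $C\neq0$, satisfies the conditions. We show that $(k,C)=(11,48)$. By Proposition 2 we may take $\theta$ and $\sigma$ to be integers with $\theta\ge2$ and $\sigma>k$.

Put $h=0$ and $z=t-1$. The square $\phi$ of a solution dominant at $t=0$ satisfies $\phi'''=4U\phi'+2U'\phi$. Writing $\phi=(t-1)\sum e_it^{-i}$ we find

$$(i+1)\bigl(\sigma^2-(i+1)^2\bigr)e_{i+1}=(2i+1)\bigl(K-i(i+1)\bigr)e_i-i(k^2-i^2)e_{i-1}.\tag{3.1}$$

Since $e_{k-1}\ne0$ we have $e_0\ne0$, and we normalise $e_0=1$. The variation with respect to $h$ requires $\operatorname{Res}\phi t^4=0$, that is, $e_5=e_6$.

Put $e_i=KP_i/\bigl(i!\prod_{r=1}^i(\sigma^2-r^2)\bigr)$ and $\Pi=(K-3)(K-8)(K-15)$. Then $P_1=1$, $P_2=2(K-3)-C$, and

$$\begin{aligned}P_3&=6(K-3)(K-8)-(9K-42)C,\\ P_4&=24\Pi-24(3K^2-46K+141)C+9(K-8)C^2,\\ P_5&=120(K-24)\Pi-120(5K^3-170K^2+1623K-4104)C+15(15K^2-340K+1536)C^2 .\end{aligned}$$

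One more step gives $P_6-6(\sigma^2-36)P_5=-315\,CQ$, so the condition is

$$Q=(5K^2-120K+576)C^2-4(5K^3-185K^2+1926K-5328)C+8(K-24)\Pi=0 .\tag{3.2}$$

As a check, (3.2) holds for $(k,\theta)=(4,7),(5,5),(7,4),(7,11)$, which are the poles of $\gamma$ in Chazy's cases.

To solve (3.2), put $V=k^2-14\ge50$, $L=V+1$ and $\tau=C/V$. Then $Q=L^2(g-\Gamma)$, where

$$g=5C^2-20CV+8V^2-392,$$

$$\Gamma=600-1416\tau+144\tau^2+\frac{576+552\tau-288\tau^2}{L}+\frac{144\tau^2+864\tau-10368}{L^2}.$$

The integer $g$ obeys three congruences.

- Modulo 3, $g\equiv2(C+V)^2+1\equiv0$, because $C+V=\sigma^2-14$.
- Modulo 8, $g\equiv0$ if $\theta$ is odd. If $\theta$ is even, then $k$ is odd and $g\equiv1$.
- Modulo 5, $g\equiv3V^2+3\not\equiv4$.

Thus $g\equiv0$ or $9\pmod{24}$, and $g\not\equiv4\pmod5$.

The function $\Gamma$ decreases in $\tau$ on $[0,3.6]$. Direct substitution gives the following values.

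| $\tau$ | $g+392$ | $\Gamma$ | sign of $Q$ |
|---|---|---|---|
| $0.43$ | $0.3245V^2$ | $<33$ | $+$ |
| $0.455$ | $-0.064875V^2$ | $>-15$ | $-$ |
| $3.48$ | $-1.048V^2$ | $>-2636$ | $-$ |
| $3.54$, for $k\ge12$ | $-0.142V^2$ | between $-2621$ and $-2608$ | $-$ |
| $3.55$ | $0.0125V^2$ | $<-2608$; also $>-2621$ for $k\ge12$ | $+$ |

This locates both roots of the quadratic $Q$.

Consider the larger root. For $k\ge12$ we have $-2621<g<-2608$. This forces $g=-2616$, which is $4$ modulo 5. For $k=8,9,10,11$, the number $\theta^2=1+\tau V$ lies in $(175,179)$, $(234,239)$, $(300,307)$, $(373,381)$ respectively, and is not a square.

For the smaller root $-15<g<33$, so the congruences give $g=\Gamma=0$. The identity

$$5L^2\Gamma-144g=24(7L+12)(11L+12-25C)$$

yields $25C=11V+23$. Then $g=0$ becomes $(V-107)(7V+151)=0$. Hence $k=11$ and $C=48$.

### *3b The values $k\ge8$, $k\ne11$*

Suppose that (1.1) has the $\mathbb P$ property. The equation $O_k|_{h=0}=0$ is solved for $\gamma^{(k-2)}$. It defines a system $D$ in the coordinates $\gamma,\dots,\gamma^{(k-3)},f,\epsilon$. All the coefficients of $O_k$ in $h$ vanish on $X$, so by section 3a there is no balance in $W$.

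At $f=\epsilon=h=0$, the terms of (2.2) of a given degree all have the same sign. Every monomial of weight $k$ in $\gamma$ and its derivatives therefore occurs.

If $k$ is even, the monomial $\gamma^{k/2}$ excludes stationary points in $W$, and we take $\eta=0$.

If $k$ is odd, each monomial of $O_k|_{h=0}$ has a factor $\gamma^{(2j+1)}=D\gamma^{(2j)}$ or $\epsilon=Df$. This writes $O_k|_{h=0}$ as $\eta(D)$. At a stationary point of $W$, $\eta(E)$ is a nonzero multiple of $\gamma^{(k-1)/2}$, because the monomial $\gamma^{(k-3)/2}\gamma'$ occurs.

In both cases Proposition 1, with $I=\gamma$, shows that $\gamma$ is constant. By homogeneity $O_k$ then vanishes at $(\rho^2\gamma,f,\epsilon=\rho^5,h)$ for all $\rho,f,h$. We let $\rho\to0$.

For even $k$, the poles of $\psi''=Nu\psi$ are then apparent for all $h$, with monodromy $-1$. The two period translations anticommute and so have trace zero. Thus $2\lambda/\Omega$ is a constant half-odd number. By (2.6) this requires $4\lambda^2=1$, that is, $k=2$.

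For odd $k$, the polynomial $O_k$ with constant $\gamma$ is odd in $\epsilon$. Dividing by $\rho^5$ gives the hypothesis of Proposition 3. In case (a) we have $J=\lambda$ and $\lambda^2=(k^2-1)/12>6$, so $\dot\lambda\ne0$. Hence $\lambda$ is an integer, $\lambda\ge3$, and

$$\frac{2\dot\lambda}{\dot\Omega}=\frac{3\lambda(3\lambda^2-2)}{5(\lambda^2-1)}\in\mathbb Z .$$

This forces $\lambda^2-1$ to divide 3, which is impossible.

### *3c The value $k=11$*

Here $O_{11}$ is linear in $h$. The coefficient of $t^9$ in $w$ is $-\epsilon h/30$, and (2.2) gives

$$\partial_hO_{11}=9\epsilon+\tfrac13(\gamma\gamma'-\gamma''').$$

Thus $\gamma''=\frac12\gamma^2+27z+c_0$. This is a rescaled P$_{\rm I}$, so $\gamma$ has infinitely many poles.

Let $z_1$ be one of them. Take $h=0$, $z_0=z_1-\rho$ and $z=z_1+\rho(t-1)$. The rescaled potential is

$$\frac{30}{t^2}+\frac{12}{(t-1)^2}-\frac{\rho^4}{10}\bigl[30z_1t^2+(27z_1+c_0)(t-1)^2\bigr]+O(\rho^5).$$

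For $K=120$ and $C=48$, (3.1) gives $231(e_1,\dots,e_4)=(165,93,30,-14)$. Since $\operatorname{Res}\phi t^i=e_{i+2}-e_{i+1}$, we obtain

$$231\operatorname{Res}\phi t^2=-44,\qquad 231\operatorname{Res}\phi(t-1)^2=10 .$$

Condition (2.5) now reads $c_0=105z_1$. Only one pole can satisfy it. This contradiction completes the proof of I.

## 4. Coupling P$_{\rm II}$ with a Riccati

Throughout this section $n\ge5$.

### *4a The linear coupling*

By (2.3) it is enough to treat $\alpha=0$, $\gamma\not\equiv0$. Then $O_-=0$, and the remaining condition is

$$\operatorname{Res}\gamma x^m=0,\qquad x=e^{-2\int w}=t^{-2}+\cdots .\tag{4.1}$$

Put $p_\pm=\frac12(w^2\pm w'+f/2)$ and $c_\pm=(1\pm2\mu)/4$. Then $p_\pm'=\pm2wp_\pm+c_\pm\epsilon$, and

$$(x^l)''=2l\bigl[(2l+1)p_--lf+(2l-1)p_+\bigr]x^l .\tag{4.2}$$

For $\epsilon=0$ we have $p_-=x$ and $p_+=\Delta/x$. The constant $\Delta$ can replace $h$ as the free parameter.

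We first take $\epsilon=0$, $f=-2$, and study $R_j=\operatorname{Res}e^{\xi t}x^{j/2}$. By (4.2),

$$j(j+1)R_{j+2}=(\xi^2-j^2)R_j-j(j-1)\Delta R_{j-2},\qquad R_0=0,\ R_1=1,\ R_2=\xi .$$

So $R_n$ is a constant times $R_1$ or $R_2$ times a tridiagonal determinant. The diagonal entries are $\xi^2-j^2$, for $j=n-2,n-4,\ldots>0$. The off-diagonal products are $j(j+1)^2(j+2)\Delta$.

Suppose the determinant vanishes for all $\Delta$. Order $\Delta^0$ gives $\xi^2=j^2$ for some $j$. Order $\Delta$ gives

$$j(j+1)(j+2)-j(j-1)(j-2)=0,$$

where the first term is omitted if $j=n-2$. This is impossible for $n\ge5$. Hence:

*As $h$ varies, the polynomials $R_n(\xi)$ have greatest common divisor $1$ for odd $n$ and $\xi$ for even $n$.* (4.3)

The coefficients of the powers of $h$ in (4.1) are linear differential operators acting on $\gamma$. They have polynomial coefficients, and the one for $h^0$ has order $n-1$ and a constant leading coefficient. In particular $\gamma$ is entire.

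Let $\mathcal M$ be their monic greatest common right divisor over $\mathbb C(z)$. Give $z$ weight 2 and $d/dz$ weight 1. Symbols of top weight multiply under composition. The symbol of $\mathcal M$ therefore divides those of all these operators, and its degree in $\xi$ equals the order of $\mathcal M$, as this holds for the operator belonging to $h^0$.

By (4.3), $n$ is even and $\mathcal M=d/dz-g$, with $g$ rational and bounded at infinity. So $\gamma=P(z)e^{cz}$ for a polynomial $P$, of degree $d$ say.

Rescaling with $\epsilon=\rho^3$ and $f$ fixed turns $\gamma'/\gamma$ into $\rho c+\epsilon d/f+O(\rho^5)$. At order $\rho$, (4.3) gives $c=0$. We are left with (4.1) at first order in $\epsilon$, where we may take $f=1$ at the pole and $\gamma=1+d\epsilon t$.

Let $\varpi$ be the odd primitive of $x$ at $\epsilon=0$. To first order,

$$p_-=x\Bigl(1+c_-\epsilon\int_0^t\frac{dt}x\Bigr),\qquad p_+=\frac{\Delta+c_+\epsilon\varpi}{x},$$

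and at zeroth order $\Delta\int_0^tdt/x=\varpi+w$. Define

$$A_l=\operatorname{Res}tx^l,\qquad B_l=-\operatorname{Res}\varpi x^l,\qquad \operatorname{Res}\gamma x^l=\epsilon r_l+O(\epsilon^2),$$

with $A_l$ and $B_l$ taken at $\epsilon=0$. Put $\mathcal LA_l=(2l+1)A_{l+1}-lA_l+(2l-1)\Delta A_{l-1}$. Equation (4.2) gives $\mathcal LA_l=\mathcal LB_l=0$ and

$$\mathcal Lr_l=(2l+1)c_-B_{l+1}/\Delta+lA_l+(2l-1)c_+B_{l-1}.$$

The initial values are $A_0=B_1=r_0=0$, $A_1=B_0=1$ and $r_1=d$. In particular $3r_2=d+1+\mu$.

Set $\pi_l=(l-1)!/(2l-1)!!$, $G_l=4l-7-1/(l-1)$ and $e=(3+2\mu)/4$. Induction gives, for $l\ge3$,

$$\begin{aligned}A_l/\pi_l&=1-G_l\Delta+O(\Delta^2),\\ B_l/\pi_l&=-\Delta+(G_l-\tfrac92)\Delta^2+O(\Delta^3),\\ r_l/\pi_l&=d-\tfrac12+le-\bigl[(d-2+le)G_l+\tfrac92(l-1-le)\bigr]\Delta+O(\Delta^2).\end{aligned}$$

Therefore $r_m\equiv0$ requires

$$me=\tfrac12-d,\qquad 6d=2m-5-\frac2{m-1}.\tag{4.4}$$

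Since $d$ is an integer and $m\ge3$, we must have $m=3$, $d=0$ and $\mu=-7/6$.

Conversely, for $n=6$ and constant $\gamma$ the residue (4.1) has weight 5. It is a multiple of $\epsilon f$, and vanishes for this $\mu$. This is the case found in [3].

### *4b The self-similar solutions*

We now show that there is no self-similar solution with $a_0\ne0$. By Proposition 2, $\theta$ and $\sigma_\pm$ may be taken to be nonnegative integers, and $nB=(\sigma_+^2-\sigma_-^2)/4$ is an integer.

Take $w=1/t$, $z=t-1$, and a solution $\Psi$ dominant at $t=0$. The functions $\phi=\psi_1\psi_2$ and $\chi=z(\gamma\psi_2^2+\alpha\psi_1^2)$ satisfy

$$\chi'=-(B+n-n/t)\phi',\qquad z(z\phi')'=-(B+n-n/t)\chi-4a_0\phi .\tag{4.5}$$

Write the polar part of $\phi$ as $\sum_{i\ge1}c_it^{-i}/i$, where $c_{n-1}\neq0$. Put $c_0=0$ and $\nu=n(n+B)$. Eliminating $\chi$ gives, for $i\ge2$,

$$(i-1)(\sigma_+^2-i^2)c_i-(2i-1)\bigl(\nu-i(i-1)\bigr)c_{i-1}+i\bigl(n^2-(i-1)^2\bigr)c_{i-2}=0 .\tag{4.6}$$

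The variation with respect to $h$ requires $\operatorname{Res}\phi t^3=0$, that is, $c_4=0$.

We claim that $c_1,c_2,c_3$ do not all vanish. If they did, the polar parts of $\phi$ and $\chi$ would by themselves solve (4.5). By (4.6) they would vanish at infinity to order $\sigma_+$. The first integral $\chi^2-(z\phi')^2-4a_0\phi^2$ would then be zero.

At $z=0$ the exponents of (4.5) are $0,\pm\theta$. A solution that is nonzero there has $B\chi+4a_0\phi=0$, and together with $\chi^2=4a_0\phi^2$ this forces $\theta=0$. So the rational function $\phi$ would have a zero of order $\theta$ at $z=0$, and counting zeros gives $\theta+\sigma_+\le n-1$. But $\sigma_-\le\theta+n$, and these two inequalities contradict $\sigma_+^2+\sigma_-^2=2\theta^2+2n^2$.

The determinant of (4.6) for $i=2,3,4$ must therefore vanish:

$$35(\nu-2)(\nu-6)(\nu-12)=7(n^2-4)(\nu-12)(\sigma_+^2-4)+8(n^2-9)(\nu-2)(\sigma_+^2-9).$$

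With the integers $M=3n^2-20$, $v=3nB$ and $T=9\theta^2$, this becomes

$$7v^3+15Mv^2+(12M^2-1092-MT)v+4(M^3-273M-700)-(M^2-112)T=0 .$$

The poles of residue $-1$ give the same equation with $v\to-v$. Its even and odd parts thus vanish separately.

If $v=0$, then

$$T=4M-\frac{28(23M+100)}{M^2-112}.$$

For $n\ge15$ the fraction lies strictly between 0 and 1. For $n=5,\dots,14$ it equals, to two decimals, $13.12$, $7.79$, $5.28$, $3.85$, $2.95$, $2.34$, $1.90$, $1.58$, $1.33$, $1.14$. So $T$ is never an integer.

If $v\ne0$, eliminating $T$ gives

$$v^2=M^2-266+\frac{350M+41356}{M^2+98}.$$

For $n\ge8$ this lies strictly between $(M-1)^2$ and $M^2$. For $n=5,6,7$ the fraction equals $19.41$, $9.20$, $5.29$ to two decimals. So $v$ is never an integer.

### *4c Reduction to elementary coefficients*

Suppose that (1.2) has the $\mathbb P$ property and $a=\alpha\gamma\not\equiv0$. The equations $O_\pm|_{h=0}=0$ are solved for $\gamma^{(n-1)}$ and $\alpha^{(n-1)}$. They induce a homogeneous polynomial system in $f$, $\epsilon$ and the products

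$$x_{ij}=\alpha^{(i)}\gamma^{(j)},\qquad 0\le i,j\le n-2 .$$

A nonzero point of $W$ gives a solution of all the conditions in which neither $\alpha$ nor $\gamma$ vanishes identically. By section 4b there is no balance in $W$. At a stationary point, $a\ne0$ and $b$ are constants, so we take $I=a$.

For constant $a,b$ and $w=1/t$, (2.4) is Whittaker's equation. Put $\beta^2=b^2-4a$. The substitution $\psi=e^{\beta t/2}t^{1-m}\sum c_it^i$ gives a two-term recursion, from which

$$\Theta\propto\prod_{i=1}^{n-1}\bigl(nb-(2i-n)\beta\bigr).$$

For $a\neq0$ the roots of this polynomial in $b$ are simple.

Now consider

$$F=\Theta[b,a;\mu]+(-1)^n\,\Theta[-b-a'/a,a;-\mu].\tag{4.7}$$

Since $\Theta$ has weight $n-1$, $F$ vanishes identically when $a,b$ are constant and $\epsilon=0$. Hence $F|_{h=0}$ is a combination of the $Da^{(i)}$, the $Db^{(i)}$ and $Df$. After multiplication by a power of $a$ it has the form $\eta(D)$, and it vanishes on $X$.

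At a stationary point, $\eta(E)$ is that power of $a$ times the coefficient of $\delta$ in $F$, evaluated on $b(1+\delta t)$ and $a(1+2\delta t)$. To compute it, consider

$$y'=a(1+2\delta t)y^2+\bigl(n/t+b(1+\delta t)\bigr)y+1 .$$

To first order, the changes $y\to(1+\delta t)y$ and $t\to t+\delta t^2/2$ restore constant coefficients, with $b$ replaced by $b+\delta-m\delta$. Treating the second term of (4.7) in the same way gives

$$F=\Theta(b+\delta-m\delta,a)-\Theta(b+\delta+m\delta,a)=-n\delta\,\partial_b\Theta+O(\delta^2).$$

The coefficient of $\delta$ is nonzero, so Proposition 1 applies. Each $x_{ij}$ is a polynomial of degree at most $(i+j+2)/2$.

It follows that $a=a_1z+a_2$. The functions $\alpha$ and $\gamma$ now satisfy linear equations with polynomial coefficients and are entire. Since $a$ has at most one zero, by (2.3) we may assume that $\gamma$ has none.

Then $b=-x_{01}/a$ is a polynomial of degree at most 1. Degree 1 is excluded, because $x_{03}$ would have degree 3. Thus $b$ is constant.

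### *4d Elimination of the elementary coefficients*

By homogeneity the conditions hold, for all $\rho,f,h$, with $b$ replaced by $\rho b$, $a$ by $a_1f+\rho^2a_2$, and $\epsilon=\rho^3$. We let $\rho\to0$.

**The case $a_1=0$.** The leading terms are those of the linear coupling. By (4.3), $n$ is even and $b=0$. The order $\rho^3$ then gives (4.4) with $d=0$, at both kinds of poles. This demands $\mu=-7/6$ and $\mu=7/6$ at once.

**The case $a_1\ne0$, $n$ odd.** In the limit, the system (2.1) with $\epsilon=0$ and $\alpha=\gamma=\sqrt a$ has apparent poles for all $h$, with monodromy $-1$.

Near the equilibrium (b), $u$ stays close to 1 along the period $\omega_1$. So $\omega_1$ is primitive in the lattice of all the poles, and it forms a basis with some $\omega$ for which $u(t+\omega)=-u(t)$. The map

$$\Psi(t)\mapsto\begin{pmatrix}0&1\\-1&0\end{pmatrix}\Psi(t+\omega)$$

acts on the solutions. It anticommutes with translation by $\omega_1$, because the parallelogram contains a single pole. That translation therefore has trace zero, and $2\lambda/\Omega$ is a constant half-odd number.

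By (2.6), $(\lambda^2-m^2)(3\lambda^2+m^2-3)=0$. The first factor equals $-a\ne0$, and the second is positive since $m\ge5/2$. This is a contradiction.

**The case $a_1\ne0$, $n$ even.** The polynomial $aF$ is divisible by $\epsilon$. Dividing by $\rho^3$, we find that $F=O(\epsilon^2)$ for $b=0$ and $a=a_1f$.

To this order $\Theta$ is affine in $b$ and $\mu$, so $F=2\Theta[-a'/2a,a;0]$. This is the obstruction for $\mu=0$ and $\alpha=\gamma=\sqrt{a_1f}$. The hypothesis of Proposition 3 therefore holds.

First take $f=1$ and $u=1/\sinh t$. Equation (2.7) has the solution $v=-\frac16\cosh t$, so $\operatorname{Res}\phi\cosh t=0$ for $\phi=\psi_1\psi_2$. The function $\phi$ satisfies

$$\phi''=(n^2u^2-4a_1)\phi-nu\chi,\qquad \chi'=nu'\phi .$$

For a dominant solution write $\phi=\sum_{j\le n-1}\phi_ju^j$, with $\phi_{n-1}\ne0$. The residue is $\phi_1$, and for $j\ge1$

$$\frac{j\bigl(n^2-(j+1)^2\bigr)}{j+1}\,\phi_j=\bigl((j+2)^2+4a_1\bigr)\phi_{j+2}.$$

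Hence $-4a_1=J^2$ for an odd integer $J\ge3$. This is the number $J$ of case (c).

Next, in case (b) we have $a=-2a_1$, so $\lambda^2=m^2-J^2/2$ is not an integer. Proposition 3(i) gives $2\lambda^2+m^2=3$, that is,

$$J^2=3m^2-3 .$$

Return to case (c). The last expression in (2.6) is $4m^2/(3m^2-4)-3$, which is nonzero. Proposition 3(ii) requires

$$\frac{2\dot\lambda}{\dot\Omega}=\frac{4m^2J}{3(J^2-1)}\in\mathbb Z .$$

So $J^2-1=3m^2-4$ divides $4m^2$. But for $m\ge3$ the quotient lies strictly between 1 and 2.

No coupling with $\alpha\gamma\not\equiv0$ survives. Together with section 4a, this proves II.

## 5. Coupling the linearisable G5 with a Riccati

In (1.3) put $y=u'/u$ and $w=-\psi'/\psi$. The system becomes

$$\psi''=\beta\psi'-\gamma\psi,\qquad u''=c\,\psi^{-n}.$$

The $\mathbb P$ property holds exactly when $u$ has no logarithm. This means that $\psi^{-n}dz$ and $z\psi^{-n}dz$ have zero residue at every zero of every solution $\psi$.

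Choose locally a nonvanishing solution $\psi_0$ and a second solution $\xi\psi_0$, and use $\xi$ as the variable. The solutions with a zero are the multiples of $\psi_0(\xi-\xi_0)$. The two residues are proportional to the $(n-1)$-th derivatives at $\xi_0$ of

$$Q=\psi_0^{-n}\,\frac{dz}{d\xi},\qquad P=zQ .$$

They vanish for all $\xi_0$ if and only if $P$ and $Q$ are polynomials in $\xi$ of degree at most $n-2$. The general solution of the constraints is therefore

$$z=\frac{P(\xi)}{Q(\xi)},\qquad \psi_0=\Bigl(\frac1Q\frac{dz}{d\xi}\Bigr)^{1/n},\qquad \beta=\bigl(\log\psi_0^2\xi'\bigr)',\qquad \gamma=\frac{\beta\psi_0'-\psi_0''}{\psi_0},\tag{5.1}$$

where $P$ and $Q$ are arbitrary linearly independent polynomials of degree at most $n-2$. This proves III.

There is no such pair for $n=1,2$, and $n=3$ gives $\beta=\gamma=0$, in agreement with [3]. In general $\beta$ and $\gamma$ are algebraic functions of $z$. This accounts for the weak $\mathbb P$ property of the constraints observed there for $n\ge5$.

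## 6. Conclusion

The classification of the continuous couplings considered in [3] is now complete. For P$_{\rm I}$ the admissible values are $k=2,3,4,5,7$. For P$_{\rm II}$, apart from $\alpha=\gamma=0$, they are $n=2,3,4$ and the linear case at $n=6$. For G5 every $n\ge3$ is admissible, with explicit algebraic coefficients.

The value $k=11$ shows why a uniform argument was needed. It passes the test of section 3a, and its first constraint is again a P$_{\rm I}$, just as in Chazy's integrable cases. It fails only when the poles of the two transcendents collide.

Proposition 1 depends only on homogeneity, so it may also be of use for other overdetermined resonance conditions. We have not treated couplings to the remaining Painlevé equations, nor the discrete couplings of [3].
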